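\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\non}{{\sim}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mt}[1]{\mathtt{#1}}
\newcommand{\Not}{\mathop{\mathtt{not}}}
\newcommand{\Def}{\mathit{def}}
\newcommand{\app}{\mathit{app}}
\newcommand{\beat}{\mathit{beat}}
\newcommand{\att}{\mathit{att}}

\title{A Short Proof of the Embedding of Defeasible Logic\\
into Logic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defeasible logic can be described by four proof conditions or by a logic
meta-program. Antoniou, Billington, Governatori and Maher showed that the two
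descriptions agree under Kunen semantics and, for decisive theories, under
stable model semantics.

We give a short, self-contained proof of both results. Four rounds of unfolding
turn the meta-program into the proof conditions, and each round advances Kunen's
sequence by at most one stage. The Kunen theorem follows by two inductions that
handle all four proof tags at once, and the stable model theorem is a corollary.
The argument also shows that decisiveness can be weakened to completeness, and
that the stable model is then unique.
\end{abstract}

\section{Introduction}

Defeasible logic \citep{Nute94,Billington93} is a sceptical formalism for
reasoning with rules that have exceptions. It accepts a literal when some rule
supports it and every opposing rule has been discarded or beaten. To discard a
rule one must demonstrate that a premise fails, so the logic derives positive
and negative conclusions side by side.

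This suggests a link with negation as failure. \citet{MG99} encoded a defeasible
theory $D$ as a meta-program $\M$ and related the logic to the semantics of
\citet{Kunen87}. A connection with stable models was obtained by \citet{AM02}.
The full account, with detailed proofs, is that of \citet{ABGM06}, whose main
result is the following.
\begin{quote}
The conclusions provable from $D$ are exactly those that $\M$ supports under
Kunen semantics. They hold in every stable model of $\M$, and if $D$ is decisive
then every conclusion that holds in all stable models is provable.
\end{quote}
Their proof of the first statement introduces a bottom-up operator, compares it
with derivations, and then compares it with $\M$. Each comparison is divided
into cases by tag and by direction. For the second statement they recode $\M$ in
default logic, construct an extension, and carry out further inductions on
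derivations. We know of no shorter published proof.

This paper replaces those arguments by one estimate. We write the proof
conditions for a pair of conclusions $+c$, $-c$ as a single formula
$\varphi(c)$. If $I_0,I_1,\dots$ is Kunen's sequence for $\M$, then for either
sign
\[
  \pm c\in I_{n+1}
  \quad\Longrightarrow\quad I_n\models\pm\varphi(c)
  \quad\Longrightarrow\quad \pm c\in I_{n+5}. \tag{$*$}
\]
The first implication turns stages into derivations, and the second turns
derivations into stages. The meta-program is inspected only once, in
Lemma~\ref{lem:shape}, and neither an intermediate operator nor default logic is
needed.

The ingredients have clear precedents. That one formula serves for both signs is
the Principle of Strong Negation of \citet{ABGM00}; it also underlies the models
of \citet{Maher02}. The closest work in method is that of \citet{GM17}, who
compare two meta-programs by unfolding them, and of \citet{Maher21}, who applies
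unfold/fold transformations to the meta-program of a different defeasible logic
and proves it correct. \citet{BCE96} justify program transformations by
measuring delays in the iteration of the operator of \citet{Fitting85}, and our
Lemma~\ref{lem:delay} is an elementary instance of that idea.
Lemma~\ref{lem:stable} is standard \citep[cf.][]{VRS91}. Our contribution is the
reduction of the whole embedding to $(*)$. All of these ingredients are proved
below in the form in which we use them.

Section~2 presents defeasible logic and the formulas $\varphi(c)$, and Section~3
the two semantics of logic programs. The meta-program is recalled in Section~4.
In Section~5 we prove $(*)$ and deduce the embedding theorems.

\section{Defeasible Logic}

\subsection{Formal Definition}

Fix a set of propositional literals closed under complementation, and write
$\non q$ for the complement of $q$. A \emph{rule} $r$ has a finite set $A(r)$ of
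literals as its antecedent and a literal as its head. It is \emph{strict}
($\to$), \emph{defeasible} ($\Rightarrow$) or a \emph{defeater} ($\leadsto$). We
identify each rule with its unique label.

A \emph{defeasible theory} $D=(F,R,>)$ consists of a finite set $F$ of literals,
called facts, a finite set $R$ of rules, and an acyclic relation $>$ on $R$. Let
$R[q]$ be the set of rules with head $q$. Among these, $R_s[q]$ contains the
strict rules and $R_{sd}[q]$ the strict and the defeasible ones.

\subsection{Proof Theory}

A \emph{conclusion} is an expression $+\Delta q$, $-\Delta q$, $+\partial q$ or
$-\partial q$. Given a sequence $P$ of conclusions, call a rule $r$
\emph{applicable} if $+\partial a\in P$ for all $a\in A(r)$, and
\emph{discarded} if $-\partial a\in P$ for some $a\in A(r)$. The empty sequence
is a \emph{derivation}, and a derivation $P$ may be extended by one conclusion
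under the following conditions.
\begin{description}
\item[$+\Delta q$:] $q\in F$, or some $r\in R_s[q]$ has $+\Delta a\in P$ for all
  $a\in A(r)$.
\item[$-\Delta q$:] $q\notin F$, and every $r\in R_s[q]$ has $-\Delta a\in P$
  for some $a\in A(r)$.
\item[$+\partial q$:] $+\Delta q\in P$, or all of the following hold:\\
  (1) some $r\in R_{sd}[q]$ is applicable;\\
  (2) $-\Delta\non q\in P$;\\
  (3) for every $s\in R[\non q]$, either $s$ is discarded or some
  $t\in R_{sd}[q]$ with $t>s$ is applicable.
\item[$-\partial q$:] $-\Delta q\in P$, and at least one of the following
  holds:\\
  (1) every $r\in R_{sd}[q]$ is discarded;\\
  (2) $+\Delta\non q\in P$;\\
  (3) for some $s\in R[\non q]$, $s$ is applicable and every $t\in R_{sd}[q]$
  with $t>s$ is discarded.
\end{description}
A conclusion $L$ is \emph{provable}, written $D\vdash L$, if it occurs in some
derivation.

We call the expressions $\Delta q$ and $\partial q$ \emph{main atoms}, and use
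$c$ to range over them. The theory $D$ is \emph{complete} if $D\vdash+c$ or
$D\vdash-c$ for every $c$. The \emph{dependency graph} of $D$ has the pairs
$\{q,\non q\}$ as vertices, with an arc from $\{q,\non q\}$ to $\{a,\non a\}$
whenever $a\in A(r)$ for some $r\in R[q]$. The theory is \emph{decisive} if this
graph is acyclic.\footnote{The definition printed in the arXiv version of
\citet{ABGM06} has $R_s$ in place of $R$. Their proofs and examples use all
rules, and this is necessary: see Example~\ref{ex:loop}, which has no strict
rules.}

\subsection{The Proof Conditions as Formulas}

We build formulas from atoms using $\neg$ and conjunctions and disjunctions of
any size. The empty conjunction is $\top$ and the empty disjunction is $\bot$.
Let $S$ be a set of \emph{signed atoms} $+b$, $-b$. We define $S\models+\alpha$
(``$\alpha$ is true'') and $S\models-\alpha$ (``$\alpha$ is false'') by Kleene's
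rules:
\begin{itemize}
\item $S\models\pm b$ iff $\pm b\in S$;
\item $S\models\pm\neg\alpha$ iff $S\models\mp\alpha$;
\item a conjunction is true iff all its conjuncts are true, and false iff some
  conjunct is false;
\item a disjunction is true iff some disjunct is true, and false iff all its
  disjuncts are false.
\end{itemize}
Within one statement, $\pm$ always stands for the same sign. We say that $S$
\emph{decides} $b$ if it contains $+b$ or $-b$, and that $S$ is
\emph{consistent} if it never contains both. Three properties are immediate by
induction on $\alpha$.
\begin{itemize}
\item[(S1)] If $S\models\pm\alpha$, and $S'$ contains every member of $S$ whose
  atom occurs in $\alpha$, then $S'\models\pm\alpha$. In particular, $\models$
  is monotonic in $S$.
\item[(S2)] If $S$ is consistent, then $\alpha$ is not both true and false.
\item[(S3)] If $S$ decides every atom of $\alpha$, then $\alpha$ is true or
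  false.
\end{itemize}
Write $\alpha\equiv\beta$ if $\alpha$ and $\beta$ are true in the same sets and
false in the same sets. This relation is a congruence. It satisfies the
commutative, associative and distributive laws, and the laws for absorbing
$\top$ and $\bot$.

Conclusions are signed main atoms, so we may evaluate formulas in a derivation,
regarded as a set. Let $[q\in F]$ be $\top$ if $q\in F$ and $\bot$ otherwise,
and put
\begin{gather*}
  \app(r)=\bigwedge_{a\in A(r)}\partial a,\qquad\qquad
  \beat(s,q)=\bigvee_{t\in R_{sd}[q],\ t>s}\app(t),\\
  \att(q)=\bigvee_{s\in R[\non q]}\bigl(\app(s)\wedge\neg\beat(s,q)\bigr),\\
  \varphi(\Delta q)=[q\in F]\vee
     \bigvee_{r\in R_s[q]}\ \bigwedge_{a\in A(r)}\Delta a,\\
  \varphi(\partial q)=\Delta q\vee
     \Bigl(\Bigl(\,\bigvee_{r\in R_{sd}[q]}\app(r)\Bigr)
     \wedge\neg\Delta\non q\wedge\neg\att(q)\Bigr).
\end{gather*}
These formulas are finite and contain only main atoms.

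\begin{lemma}\label{lem:step}
A derivation $P$ may be extended by $\pm c$ iff $P\models\pm\varphi(c)$.
\end{lemma}

\begin{proof}
For $c=\Delta q$ this restates the two conditions. For $c=\partial q$, note that
$\app(r)$ is true in $P$ iff $r$ is applicable, and false iff $r$ is discarded.
Hence the three conjuncts in the second disjunct of $\varphi(\partial q)$ are
true under conditions (1), (2), (3) of $+\partial q$ respectively, and only
then. They are false precisely under conditions (1), (2), (3) of $-\partial q$.
\end{proof}

By the lemma and (S1), a concatenation of derivations is a derivation. Thus any
finite set of provable conclusions is contained in a single derivation.

\begin{propn}\label{prop:decisive}
Every decisive theory is complete.
\end{propn}

\begin{proof}
Let $h(q)$ be the length of the longest path starting at $\{q,\non q\}$. Give
$\Delta q$ rank $2h(q)$ and $\partial q$ rank $2h(q)+1$. Every atom of
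$\varphi(c)$ has smaller rank than $c$, so by induction on rank some derivation
$P$ decides all these atoms. By (S3) and Lemma~\ref{lem:step}, $P$ may be
extended by $+c$ or by $-c$.
\end{proof}

\section{Semantics of Logic Programs}

We identify a logic program $\Pi$ with the set of its ground clauses
\[
  b\leftarrow b_1,\dots,b_k,\Not b_{k+1},\dots,\Not b_m .
\]
The body of this clause is read as the formula
$b_1\wedge\dots\wedge b_k\wedge\neg b_{k+1}\wedge\dots\wedge\neg b_m$. For a
ground atom $b$, let $\Def(b)$ be the disjunction of the bodies of all clauses
with head $b$.

\subsection{Stable Model Semantics}

Let $M$ be a set of ground atoms. The \emph{reduct} $\Pi^M$ is formed from the
clauses that have no negated atom in $M$ by erasing their negated atoms. The set
$M$ is a \emph{stable model} if it is the least set closed under the clauses of
$\Pi^M$ \citep{GL88}. We write
$\overline M=\{+b: b\in M\}\cup\{-b: b\notin M\}$.

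\subsection{Kunen Semantics}

We represent a three-valued interpretation by the set of signed atoms that it
makes true. The sequence of \citet{Kunen87} is then
\[
  I_0=\emptyset,\qquad I_{n+1}=\{\pm b : I_n\models\pm\Def(b)\}.
\]
By induction, using (S1) and (S2), the sets $I_n$ are increasing and consistent.
Let $K$ be their union. We write $\Pi\models_K b$ if $+b\in K$, and
$\Pi\models_K\neg b$ if $-b\in K$.

\begin{lemma}\label{lem:stable}
\begin{itemize}
\item[(a)] If $M$ is a stable model of $\Pi$, then $K\subseteq\overline M$.
\item[(b)] If $K$ decides every ground atom, then $\Pi$ has exactly one stable
  model.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Since $M$ is the least closed set, $b\in M$ iff $b$ is the head of a clause
of $\Pi^M$ whose body lies in $M$, that is, iff $\overline M\models+\Def(b)$. By
(S2) and (S3) it follows that $b\notin M$ iff $\overline M\models-\Def(b)$.
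Hence $I_n\subseteq\overline M$ implies $I_{n+1}\subseteq\overline M$.

(b): Here $K=\overline M$ for some $M$, and by (a) no other set can be stable.
If a clause of $\Pi^M$ has its body in $M$, then the body of the original clause
is true in $K$. Being finite, it is true in some $I_n$, so the head is in $M$.
Thus $M$ is closed under $\Pi^M$.

Let $N$ be any set closed under $\Pi^M$. We show by induction that $+b\in I_n$
implies $b\in N$. If $+b\in I_{n+1}$, some clause for $b$ has its body true in
$I_n$. Its negated atoms lie outside $M$, so it contributes to $\Pi^M$, and its
positive atoms lie in $N$ by the inductive hypothesis. So $b\in N$. Therefore
$M\subseteq N$, and $M$ is stable.
\end{proof}

\section{The Translation of Defeasible Theories into Logic Programs}

We recall the meta-program $\M$ of \citet{MG99}, in the form used by
\citet{ABGM06}. The theory $D$ is recorded by the following unit clauses:
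\begin{itemize}
\item $\mt{fact}(q)$ for each $q\in F$, and $\mt{sup}(t,s)$ whenever $t>s$;
\item $\mt{strict}(r,q,\ell)$, $\mt{defeasible}(r,q,\ell)$ or
  $\mt{defeater}(r,q,\ell)$ for each rule $r$, according to its kind, where $q$
  is the head of $r$ and $\ell$ is a list of $A(r)$.
\end{itemize}
We identify the ground atoms $\mt{definitely}(q)$ and $\mt{defeasibly}(q)$ with
the main atoms $\Delta q$ and $\partial q$. The remaining clauses are all
instances of the schemas below. In them $r,s,t$ range over labels, $q$ and the
$a_i$ over literals, $\ell$ over lists of literals, and $k\geq0$.
\begin{align*}
&& \mt{supportive\_rule}(r,q,\ell)&\leftarrow\mt{strict}(r,q,\ell)\\
&& \mt{supportive\_rule}(r,q,\ell)&\leftarrow\mt{defeasible}(r,q,\ell)\\
&& \mt{rule}(r,q,\ell)&\leftarrow\mt{supportive\_rule}(r,q,\ell)\\
&& \mt{rule}(r,q,\ell)&\leftarrow\mt{defeater}(r,q,\ell)\\[4pt]
\text{c1}&& \Delta q&\leftarrow\mt{fact}(q)\\
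\text{c2}&& \Delta q&\leftarrow\mt{strict}(r,q,[a_1,\dots,a_k]),\
     \Delta a_1,\dots,\Delta a_k\\
\text{c3}&& \partial q&\leftarrow\Delta q\\
\text{c4}&& \partial q&\leftarrow\Not\Delta\non q,\
     \mt{supportive\_rule}(r,q,[a_1,\dots,a_k]),\\
&& &\qquad\partial a_1,\dots,\partial a_k,\ \Not\mt{overruled}(r,q)\\
\text{c5}&& \mt{overruled}(r,q)&\leftarrow
     \mt{rule}(s,\non q,[a_1,\dots,a_k]),\\
&& &\qquad\partial a_1,\dots,\partial a_k,\ \Not\mt{defeated}(s,\non q)\\
\text{c6}&& \mt{defeated}(s,\non q)&\leftarrow\mt{sup}(t,s),\
     \mt{supportive\_rule}(t,q,[a_1,\dots,a_k]),\\
&& &\qquad\partial a_1,\dots,\partial a_k
\end{align*}
A ground atom that is not a main atom is called \emph{auxiliary}. From now on
$\Def$, $I_n$ and $K$ refer to $\M$.

\section{Properties of the Translation}

\subsection{Unfolding the Meta-Program}

Let $U\alpha$ be the formula obtained from $\alpha$ by simultaneously replacing
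every auxiliary atom $b$ with $\Def(b)$, leaving the main atoms alone. Put
$\alpha^*=U^4\alpha$. We first bound the effect of unfolding on Kunen's
sequence, and then compute its result.

\begin{lemma}\label{lem:delay}
For every formula $\alpha$ and every $n$,
\[
  I_n\models\pm\alpha\quad\Longrightarrow\quad
  I_n\models\pm\alpha^*\quad\Longrightarrow\quad
  I_{n+4}\models\pm\alpha .
\]
\end{lemma}

\begin{proof}
It is enough to prove, and then apply four times, the implications
\[
  I_n\models\pm\alpha\quad\Longrightarrow\quad
  I_n\models\pm U\alpha\quad\Longrightarrow\quad
  I_{n+1}\models\pm\alpha .
\]
If $\alpha$ is an atom, the middle statement is the same as the left one when
$\alpha$ is main, and equivalent to the right one when $\alpha$ is auxiliary. In
both cases the implications follow from $I_n\subseteq I_{n+1}$. They extend to
all formulas by induction, since negation only exchanges the signs, and
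conjunction and disjunction preserve implications.
\end{proof}

\begin{lemma}\label{lem:shape}
\begin{itemize}
\item[(a)] $\Def(c)^*\equiv\varphi(c)$ for every main atom $c$.
\item[(b)] For every auxiliary atom $b$, the formula $b^*$ is equivalent to a
  finite formula in main atoms.
\end{itemize}
\end{lemma}

\begin{proof}
The five predicates defined by unit clauses disappear after one application of
$U$. Consequently $\mt{supportive\_rule}$ disappears after two applications,
$\mt{rule}$ and $\mt{defeated}$ after three, and $\mt{overruled}$ after four. So
$\alpha^*$ contains only main atoms, and for auxiliary $b$ we have
$\Def(b)^*=U(b^*)=b^*$.

Suppose $b$ is an auxiliary atom whose predicate is neither $\mt{defeated}$ nor
$\mt{overruled}$. Then $b^*\equiv\top$ if $b$ describes $D$ correctly, and
$b^*\equiv\bot$ otherwise. For example,
$\mt{supportive\_rule}(r,q,\ell)^*\equiv\top$ iff $r\in R_{sd}[q]$ and $\ell$ is
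the recorded list of $A(r)$; for $\mt{rule}$ the same holds with $R[q]$.
Substitute these constants into c6, then c5, and then c1--c4. Dropping the
disjuncts that have $\bot$ as a conjunct leaves
\begin{align*}
\mt{defeated}(s,\non q)^*
  &\equiv\bigvee_{t\in R_{sd}[q],\ t>s}\app(t)=\beat(s,q),\\
\mt{overruled}(r,q)^*
  &\equiv\bigvee_{s\in R[\non q]}\bigl(\app(s)\wedge\neg\beat(s,q)\bigr)
   =\att(q),\\
\Def(\Delta q)^*
  &\equiv[q\in F]\vee\bigvee_{r\in R_s[q]}\ \bigwedge_{a\in A(r)}\Delta a
   =\varphi(\Delta q),\\
\Def(\partial q)^*
  &\equiv\Delta q\vee\bigvee_{r\in R_{sd}[q]}
   \bigl(\neg\Delta\non q\wedge\app(r)\wedge\neg\att(q)\bigr)
   \equiv\varphi(\partial q).
\end{align*}
The last step is distributivity, as $\att(q)$ does not depend on $r$. The first
two lines complete the proof of (b), and the last two prove (a).
\end{proof}

Now take $\alpha=\Def(c)$ in Lemma~\ref{lem:delay}. By Lemma~\ref{lem:shape}(a)
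and the definition of Kunen's sequence, we obtain the estimate announced in the
introduction:
\[
  \pm c\in I_{n+1}
  \quad\Longrightarrow\quad I_n\models\pm\varphi(c)
  \quad\Longrightarrow\quad \pm c\in I_{n+5}. \tag{$*$}
\]

\subsection{Embedding under Kunen Semantics}

The following is Theorem~5.4 of \citet{ABGM06}.

\begin{theorem}\label{thm:kunen}
For every defeasible theory $D$ and every literal $p$:
\begin{itemize}
\item[(a)] $D\vdash+\Delta p$ iff $\M\models_K\mt{definitely}(p)$;
\item[(b)] $D\vdash-\Delta p$ iff $\M\models_K\neg\mt{definitely}(p)$;
\item[(c)] $D\vdash+\partial p$ iff $\M\models_K\mt{defeasibly}(p)$;
\item[(d)] $D\vdash-\partial p$ iff $\M\models_K\neg\mt{defeasibly}(p)$.
\end{itemize}
\end{theorem}

\begin{proof}
Together the four parts say that $D\vdash\pm c$ iff $\pm c\in K$.

($\Rightarrow$) We show by induction that a derivation $P$ of length $m$ is
contained in $I_{5m}$. This is clear for $m=0$. If $P\subseteq I_{5m}$ and $P$
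is extended by $\pm c$, then $I_{5m}\models\pm\varphi(c)$ by
Lemma~\ref{lem:step} and (S1). So $\pm c\in I_{5m+5}$ by $(*)$.

($\Leftarrow$) We show by induction that every conclusion in $I_n$ is provable.
This is clear for $n=0$. If $\pm c\in I_{n+1}$, then $I_n\models\pm\varphi(c)$
by $(*)$. The members of $I_n$ whose atoms occur in $\varphi(c)$ are finitely
many provable conclusions, so one derivation $P$ contains them all. By (S1) and
Lemma~\ref{lem:step}, $P$ may be extended by $\pm c$.
\end{proof}

\subsection{Embedding under Stable Model Semantics}

The next result contains Theorems~5.2 and~5.3 of \citet{ABGM06}, which are the
cases $c=\mt{definitely}(p)$ and $c=\mt{defeasibly}(p)$, with $D$ decisive in
part (c).

\begin{theorem}\label{thm:stable}
For every defeasible theory $D$ and every main atom $c$:
\begin{itemize}
\item[(a)] if $D\vdash+c$, then $c$ belongs to every stable model of $\M$;
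\item[(b)] if $D\vdash-c$, then $c$ belongs to no stable model of $\M$;
\item[(c)] if $D$ is complete, and in particular if it is decisive, then $\M$
  has exactly one stable model and the converses of (a) and (b) hold.
\end{itemize}
\end{theorem}

\begin{proof}
(a) and (b): Combine Theorem~\ref{thm:kunen} with Lemma~\ref{lem:stable}(a).

(c): Decisive theories are complete by Proposition~\ref{prop:decisive}. If $D$
is complete, then $K$ decides every main atom by Theorem~\ref{thm:kunen}. Let
$b$ be auxiliary. Some $I_n$ decides all atoms of the finite formula provided by
Lemma~\ref{lem:shape}(b). By (S3), $b^*$ is true or false in $I_n$, so $I_{n+4}$
decides $b$ by Lemma~\ref{lem:delay}. Thus $K$ decides every ground atom, and
$\M$ has exactly one stable model $M$ by Lemma~\ref{lem:stable}(b).

If $c\in M$, then (b) excludes $D\vdash-c$, so $D\vdash+c$ by completeness. If
$c\notin M$, then (a) excludes $D\vdash+c$, so $D\vdash-c$.
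\end{proof}

Some hypothesis is needed in (c), as an example from \citet{ABGM06} shows.

\begin{example}\label{ex:loop}
Let $D$ consist of the rules $p\Rightarrow p$, $\ p\Rightarrow q$ and
${}\Rightarrow\neg q$. A stable model cannot contain $\mt{defeasibly}(p)$, whose
only possible support is itself, and it therefore contains
$\mt{defeasibly}(\neg q)$. However, a derivation of $-\partial p$ or of
$+\partial\neg q$ would need an earlier occurrence of $-\partial p$, so neither
is provable.
\end{example}

\subsection{Beyond Propositional Defeasible Logic}

\citet[Section~2.5]{ABGM06} also consider rule schemas with function symbols,
for which the ground sets $F$ and $R$ may be infinite. Provability is then
replaced by the finite iterates of a bottom-up operator, which in our notation
is\footnote{Their operator also retains the $-\Delta$ conclusions of its
argument, which does not alter the increasing sequence of iterates. Its printed
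definition lets $t$ range over $R[q]$; we use $R_{sd}[q]$, as do their proof
conditions and their proof of the Kunen theorem.}
\[
  \T(S)=\{\pm c : S\models\pm\varphi(c)\}.
\]
The same estimate covers this case.

\begin{theorem}\label{thm:infinite}
Let $F$ and $R$ be of any size. A conclusion belongs to $K$ iff it belongs to
$\T^n(\emptyset)$ for some finite $n$.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:delay} and~\ref{lem:shape}(a) do not use the
finiteness of $F$ or $R$, so $(*)$ still holds. Let $C_n$ be the set of
conclusions in $I_n$. Since $\varphi(c)$ contains only main atoms, $(*)$ says
that $C_{n+1}\subseteq\T(C_n)\subseteq C_{n+5}$. As $\T$ is monotonic, induction
gives $C_n\subseteq\T^n(\emptyset)\subseteq C_{5n}$.
\end{proof}

\section{Conclusion}

We have derived the embedding of defeasible logic into logic programming from
two facts: the meta-program unfolds to the proof conditions, and unfolding
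shifts Kunen's sequence by a bounded number of stages. They give the Kunen
correspondence for finite and infinite theories. The stable model correspondence
then follows from the general relationship between the two semantics, and it
holds for every complete theory.

\end{document}
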